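# Fusion rules of a W-algebra from generalised DS reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study, at every irrational level, the W-algebra obtained by reducing $B_2$ with respect to a short root. For each maximally degenerate field with labels $a_1,a_2,b_1$ and $b_2=0$, we find all channels and multiplicities in its fusion with a generic representation. They are given by the weights of a representation of $so(5)\oplus osp(2|4)$. This proves, for these fields, a selection rule conjectured by Bowcock. It also shows that the multiplicities exceed those suggested by the dual algebra $C_2$ when $b_1\ge3$, and that there are further channels whose energy is unbounded below.

## 1 Introduction

A chiral algebra says little about a conformal field theory until one knows how its representations fuse. For principal Drinfel'd-Sokolov (DS) reductions at irrational level, the fusion of degenerate fields is now understood. Arakawa and Li [5] have shown that it is governed by the Lie algebra together with its Langlands dual. For other reductions less is known. Creutzig, Dhillon and Nakatsuka [4] treat every reduction of a simply-laced algebra, but for non-principal reductions only the fields which come from Weyl modules.

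A good test case is the algebra $\bar W$ constructed by Bowcock [1], now called the subregular W-algebra of $B_2$. Its rational models were studied in [2,3]. At irrational level, Bowcock labelled its maximally degenerate fields by four integers $a_1,a_2,b_1,b_2$. He concentrated on $b_2=0$, where the highest weight space is finite-dimensional. He derived necessary conditions on the fusion of three such fields and conjectured a general rule involving weights of $B_2$ and $C_2$. The case $b_1>1$ was left as a puzzle: for the first such field, three arguments gave four, five and eight channels.

In this paper we solve the problem for all $a_1,a_2,b_1$. Let $k$ be the level of the $U(1)$ current, and put $t=k+1$ and $n=b_1-1$. Let $V_\lambda$ be the $B_2$ representation with Dynkin labels $(a_1-1,a_2-1)$, and put $\Lambda=(a_2-1)/2$. We call the degenerate representation $X_{\lambda,n}$. Let $S^n$ be the $n$-th symmetric power of the $C_2$ representation with weights $(\pm1,0),(0,\pm1)$, with $S^n=0$ for $n<0$.

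As suggested in [1], we fuse with representations $R(p,\xi)$ having neither a highest nor a lowest charge. These and their spectral flows $\sigma^\ell$ are defined in section 3.

**Theorem.** *Let $k\notin\mathbb Q$, and let $p_1,p_2,\xi$ be algebraically independent over $\mathbb Q(k)$. Then, summing over weights with multiplicity,*

$$
\begin{aligned}
X_{\lambda,n}\times R(p,\xi)=\sum_{\nu\in V_\lambda}\Big[&\sum_{\mu\in S^n\oplus S^{n-2}}R(p+\nu+t\mu,\ \xi+\Lambda)\\
&+\sum_{\ell=\pm1}\ \sum_{\mu\in S^{n-1}}\sigma^\ell R(p+\nu+t\mu,\ \xi+\Lambda-\ell k)\Big].
\end{aligned}\tag{1.1}
$$

*Precisely, let $N$ be any spectral flow of an irreducible positive-energy module graded by finite-dimensional $(U_0,L_0)$ eigenspaces. Then the space of intertwining operators $X_{\lambda,n}\times R(p,\xi)\to N$ has dimension equal to the multiplicity of $N$ in (1.1).*

The case $n=0$ is within reach of known methods. The obstacle for $n>0$ is that $X_{0,n}$ is not $C_1$-cofinite, so it lies outside the setting of [4,5]. We recover finiteness by passing to the dual superalgebra of [6], an idea used for $\widehat{sl}(2)$ by Creutzig [7]. For $\widehat{sl}(2)$, spectrally flowed channels go back to Gaberdiel [8], and their relation to a supergroup has been established by Creutzig and Lentner [9].

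Section 2 reviews fusion and DS reduction. Sections 3 and 4 describe the representations of $\bar W$ and of its dual. In section 5 we treat the families $X_{\lambda,0}$ and $X_{0,n}$, and in section 6 we combine them to prove the theorem. An appendix supplies the associativity statement that we need.

## 2 Review of fusion and DS reduction

### 2.1 Fusion and zero modes

Let $V$ be a vertex operator algebra or superalgebra, freely generated by finitely many fields of positive integer weight. We write $a(z)=\sum a_{(r)}z^{-r-1}=\sum a_mz^{-m-\mathrm{wt}\,a}$. The general results quoted here and in the appendix extend to superalgebras by the usual sign rule. We suppress these signs and identify a module with its parity reversal.

A module $X$ is *ordinary* if $L_0$ is diagonalisable, bounded below, and has finite-dimensional eigenspaces. It is *cofinite* if, in addition, the span $C_1(X)$ of the vectors $a_{(-1)}v$ with $\mathrm{wt}\,a>0$ has finite codimension.

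Let $\mathcal I(X,M;N)\cong\mathcal I(M,X;N)$ be the space of intertwining operators $\mathcal Y:X\times M\to N$. We allow logarithms, so each $\mathcal Y(v,z)u$ is a finite sum of series in $z^s(\log z)^rN[[z]]$. The Ward identities are

$$a[g]_\infty\,\mathcal Y(v,z)=\mathcal Y(a[g]_zv,z)+\mathcal Y(v,z)\,a[g]_0 .\tag{2.1}$$

Here $g(w)$ is rational with poles only at $0,z,\infty$, and $a[g]$ is the combination of modes $a_{(r)}$ given by expanding $g$ at the point indicated. We call $\mathcal Y$ *surjective* if its coefficients span $N$. The fusion product $X\boxtimes M$ is the target of a surjective intertwiner through which all others factor.

Let $A$ be the zero mode (Zhu) algebra, $A(X)$ the Frenkel-Zhu bimodule [10], and $M(T)$ the universal module with top level $T$. We use two published results.

**(A)** [11, Theorem 2.11] If $T$ and $M(T'')$ are irreducible, then $\mathcal I(X,M(T);M(T''))\cong\mathrm{Hom}_A(A(X)\otimes_AT,T'')$.

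**(B)** [12] If $X$ and $M$ are cofinite, so is any ordinary target of a surjective intertwiner from $X\times M$.

Write $\bar N$ for the quotient of $N$ by the images of all weight-raising modes. It is an $A$-module.

**Lemma 1.** *Let $X$ be cofinite, $T$ finitely generated, and $M$ a quotient of $M(T)$.*

*(i) If $\mathcal Y:X\times M\to N$ is surjective, the generalised weights of $N$ lie in finitely many sets $h+\mathbb Z_{\ge0}$. Each weight space of $\bar N$ is a quotient of $A(X)\otimes_AT$.*

*(ii) Suppose $T$ is irreducible and $A(X)\otimes_AT=\bigoplus T_i$. Suppose each $M(T_i)$ is irreducible and no two $T_i$ have weights differing by a non-zero integer. Then $X\boxtimes M(T)=\bigoplus M(T_i)$.*

*Proof.* Taking $g$ to be a power of $w$ in (2.1) moves modes $a_m$, $m\le0$, from $M$ to $N$. For $\tau\in T$, the choice $g=w^{\mathrm{wt}\,a}/(w-z)$ expresses $\mathcal Y(a_{(-1)}v,z)\tau$ through vectors of $X$ of lower weight and modes $a_m$, $m\le0$, acting on $N$. So these modes generate $N$ from the coefficients of finitely many series $\mathcal Y(v,z)\tau$. The coefficients are generalised $L_0$ eigenvectors, which gives the first claim. Projecting $\mathcal Y(v,1)\tau$ to a weight space of $\bar N$ gives the required surjection.

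In case (ii), part (i) shows that $N$ is generated by its lowest weight spaces. It is therefore a sum of modules $M(T_i)$, and (A) completes the proof. ∎

### 2.2 Reduced Weyl modules

Let $V$ be the DS reduction of a Lie algebra or superalgebra $\mathfrak g=\bigoplus_{i\in\mathbb Z}\mathfrak g_i$ with an integral good grading, and put $\mathfrak p=\mathfrak g_{\le0}$. We recall the description in [13, §§4, 6].

The algebra $V$ lies in a current algebra $V(\mathfrak p)$, where a current of grade $i$ has weight $1-i$. This gives the Miura map $A\to U(\mathfrak p)\to U(\mathfrak g_0)$, so every $\mathfrak g_0$-module is an $A$-module.

Let $E=\bigoplus E_i$ be a finite-dimensional $\mathfrak g$-module with scalar Casimir. The reduction $X_E$ of its Weyl module lies in the $V(\mathfrak p)$-module $\hat E$ induced from $E$. A vector $e\in E_i$ has the Sugawara weight minus $i$, and has a homogeneous lift

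$$\tilde e=e+(\text{descendants of }E_{>i})\in X_E .$$

These lifts generate $X_E$ freely under the modes $a_{(-r)}$, $r\ge1$, of the generators of $V$. In particular $X_E$ is cofinite.

The next lemma is a form of the compatibility of reduction with Zhu's functor and with translation [14]. We give a direct proof which covers superalgebras.

**Lemma 2.** *For any $A$-module $T$, the vectors $\tilde e\otimes\tau$ span $A(X_E)\otimes_AT$. If $T$ is a $\mathfrak g_0$-module, then $A(X_E)\otimes_AT$ has a filtration with quotients $E_i\otimes T$.*

*Proof.* The relation given by $g=w^{\mathrm{wt}\,a-1}/(w-1)^r$ rewrites $a_{(-r)}v\otimes\tau$ using vectors of strictly lower weight. This proves the first claim.

For $V(\mathfrak p)$, absorb the factor $w^{\mathrm{wt}\,a-1}$ into each current. The relations become those of the Lie algebra $\mathfrak p\otimes\mathbb C[(w-1)^{-1}]$, and $\hat E$ is free over the part vanishing at infinity. As in [10], this gives $A(\hat E)\otimes_{U(\mathfrak p)}T=E\otimes T$ with the diagonal action of $\mathfrak p$.

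Now consider the maps

$$E\otimes T\longrightarrow A(X_E)\otimes_AT\longrightarrow E\otimes T .$$

The first is onto. Since rewriting lowers weights, the composite sends $e\otimes\tau$, for $e\in E_i$, into $e\otimes\tau+E_{>i}\otimes T$. Both maps are therefore bijective. The second is an $A$-map, and the subspaces $E_{\le i}\otimes T$ give the filtration. ∎

## 3 The representations of $\bar W$

The algebra $\bar W$ is the reduction of $\hat B_2$ at level $k-2$. It is generated by the Virasoro field $L$ and primary fields $U,L^\pm$ of weights $1,2,2$, with

$$[U_m,U_r]=km\,\delta_{m+r,0},\qquad [U_m,L^\pm_r]=\pm L^\pm_{m+r}.$$

The commutator $[L^+_m,L^-_r]$ is built from $U$ and $L$ alone. In $A$ it reads [1]

$$[L_0^+,L_0^-]=2U_0^3-\big(k(k-1)+2tL_0\big)U_0 .\tag{3.1}$$

We use simple roots $\alpha_1=(-1,1)$ and $\alpha_2=(1,0)$, Weyl vector $\rho=(\frac12,\frac32)$, Weyl group $\mathsf W$, and grading vector $\epsilon=(0,1)$. For $p\in\mathbb C^2$ put

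$$h(p)=\frac{p^2-k^2+k-\frac12}{2t},\qquad \Phi_p(s)=(s^2-p_1^2)(s^2-p_2^2).$$

Then (3.1) is solved on states $|m\rangle$, $m\in\xi+\mathbb Z$, by

$$U_0=m,\quad L_0=h(p),\quad L_0^+|m\rangle=|m+1\rangle,\quad L_0^-|m+1\rangle=-\tfrac12\Phi_p(m+\tfrac12)|m\rangle .\tag{3.2}$$

Call this module $T(p,\xi)$, and put $R(p,\xi)=M(T(p,\xi))$. Parameters are *generic* if they are algebraically independent over $\mathbb Q(k)$. Under the Miura map, a highest weight $\beta$ of $\mathfrak g_0=sl(2)\oplus\mathbb C$ gives the central character $p=\beta+\rho-t\epsilon$ [1].

The spectral flow $\sigma^\ell X$ is the space $X$ with the action

$$L^\pm_m\to L^\pm_{m\pm\ell},\qquad U_m\to U_m+\ell k\delta_{m,0},\qquad L_m\to L_m+\ell U_m+\tfrac12k\ell^2\delta_{m,0}.$$

### 3.1 Degenerate representations

Suppose $p_1=\Lambda+\frac12$ with $2\Lambda\in\mathbb Z_{\ge0}$, and $p_2\notin\mathbb Q$. The states with $m=-\Lambda,\dots,\Lambda$ then form an irreducible subquotient $T(p)$ of (3.2). We define $X_{\lambda,n}$ as the irreducible module with top level $T(\lambda+\rho-(n+1)t\epsilon)$.

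Write $\mathrm{ch}=\mathrm{tr}\,q^{L_0}x^{U_0}$, and put

$$\varphi=\prod_{r\ge1}(1-q^r),\qquad \Gamma(x)=\prod_{r\ge1}\frac1{(1-q^rx)(1-q^{r-1}x^{-1})}.$$

Let $\hat M(p)$ be the $\hat B_2$-module induced from the finite-dimensional $\mathfrak g_0$-module of highest weight $p-\rho$. Arakawa [15] shows that the "$-$" reduction is exact on the parabolic category $\mathcal O$ containing $\hat M(p)$. The image of $\hat M(p)$ is generated by its top level and has character

$$q^{h(p)}(x^\Lambda-x^{-\Lambda-1})\,\Gamma(x)/\varphi^2 .\tag{3.3}$$

The image of its irreducible quotient is also generated by its top level, and has no non-zero submodule missing that level. For $p_2\notin\mathbb Q$ the top level of $\hat M(p)$ is irreducible. The two images are therefore $M(T(p))$ and its irreducible quotient.

For $p=\lambda+\rho-(n+1)t\epsilon$, the integral roots are $\alpha+(n+1)(\alpha\cdot\epsilon)\delta$. They form a system of type $B_2$, for which the weight is regular and dominant. By [16], the affine Verma module has one composition factor for each $w\in\mathsf W$, and only those labelled $1$ and $s_{\alpha_1}$ survive in $\hat M(p)$. Hence **$M(T(p))$ has length two**, and

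$$\mathrm{ch}\,X_{\lambda,n}=\frac{\Gamma(x)}{\varphi^2}\sum_{w\in\mathsf W}\det(w)\,q^{h(p^w)}x^{p^w_1-1/2},\qquad p^w=w(\lambda+\rho)-(n+1)t\epsilon .\tag{3.4}$$

With $Q=q^{n+1}$ and $h_n=\frac12n(n+2)t-\frac32n$, the Weyl denominator formula gives

$$\mathrm{ch}\,X_{0,n}=q^{h_n}(1-x^{-1})(1-Qx)(1-Q)(1-Qx^{-1})\,\Gamma(x)/\varphi^2 .\tag{3.5}$$

For $n>0$ there is a state of level $r$ and charge $r$ for every $r$. Level minus charge is non-negative on $X_{0,n}$, and every $a_{(-1)}$ with $\mathrm{wt}\,a>0$ increases it. So $X_{0,n}$ is not cofinite.

### 3.2 Generic representations

For generic parameters, $R(p,\xi)$ is irreducible and has a PBW basis. To see this, fix a level and a charge $m$, and pair the PBW monomials in raising modes with those in lowering modes. The determinant is a polynomial in $(p,m)$ over $\mathbb Q(k)$.

Now take $m=0$, $p_1-\frac12$ a large integer, and $p_2\notin\mathbb Q+\mathbb Qt$. The matrix is then that of $M(T(p))$, which has a PBW basis by (3.3). This module is irreducible because $\hat M(p)$ is, its only integral roots being $\pm\alpha_2$. So the polynomial is not identically zero.

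## 4 The dual superalgebra

Let $F$ be the algebra of two fermions $\eta^\pm$, with current $j={:}\eta^+\eta^-{:}$ and lowest states $|r\rangle$ of charge $r$. The current $D=U-j$ has level $t$.

By [6, Theorem 1.3], also recalled in [3, §2], the commutant $\mathcal S$ of $D$ in $\bar W\otimes F$ is the principal W-algebra of $osp(2|4)$. Its level $\check k$ satisfies $2t(\check k+2)=1$. It is freely generated by

$$J=\frac{U+kj}t,\qquad L^{\mathcal S}=L+\frac{j^2}2-\frac{D^2}{2t},\qquad G^\pm=L^\pm\eta^\pm ,$$

and one neutral field of weight four. For the last we may take $G^+_{(0)}G^-$, since it contains ${:}L^+L^-{:}$ and so is not a polynomial in $J$, $L^{\mathcal S}$ and their derivatives.

The integral grading used in [3] has $\mathfrak g_0=gl(1|1)\oplus\mathbb C$ and Hamiltonian $H=L_0^{\mathcal S}-\frac32J_0$. Whenever we apply section 2 to $\mathcal S$ we use $H$. Its zero mode algebra is then generated by $J_0,H,G_0^\pm$.

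### 4.1 Modules and intertwiners

Decompose $X\otimes F=\bigoplus_dK_d(X)\otimes\pi_d$, where $\pi_d$ is the Fock space with $D_0=d$. Consider modules which are sums of Fock spaces for the $U(1)$ current. On these, $K_d$ is an equivalence between $\bar W$-modules with charges in $d+\mathbb Z$ and $\mathcal S$-modules with charges in $d/t+\mathbb Z$ [3]. Moreover

$$\mathcal I(X,M;N)\cong\mathcal I(K_dX,K_{d'}M;K_{d+d'}N),\qquad K_{d+\ell t}(\sigma^\ell X)\cong K_d(X).\tag{4.1}$$

The first statement is proved as in type $A$ [17]. One tensors an intertwiner with the vertex operators of $F$ and removes the factor belonging to $D$. The inverse coset construction of [6] gives a map the other way. Each map only exchanges one free boson factor for another and preserves the parafermionic factor, so the two are mutually inverse. The second statement holds because spectral flow by $D$ fixes $\mathcal S$, and every flow of $F$ is isomorphic to $F$.

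On $|m\rangle\otimes|r\rangle$, with $d=m-r$, we have $H=h(p)+\frac12r(r-3)-d(d+3)/2t$. This is least for $r=1,2$. Put $s=d+\frac32$. The top level $T_{\mathcal S}(p,s)$ of $K_dR(p,d)$ is thus spanned by $v=|s-\frac12\rangle\otimes|1\rangle$ and $G_0^+v$. On $v$,

$$G_0^-=0,\quad J_0=\frac{s-\frac32}t+1,\quad H=h(p)-1-\frac{s^2-\frac94}{2t},\quad G_0^-G_0^+=-\tfrac12\Phi_p(s).\tag{4.2}$$

### 4.2 Characters

For $\mathcal S$-modules write $\mathrm{ch}=\mathrm{tr}\,q^{L_0^{\mathcal S}}y^{J_0}$. Let $\mathcal K$ be the linear map $x^r\mapsto y^rq^{r^2/2}$. Then

$$\mathrm{ch}\,K_d(X)=y^{d/t}q^{-d^2/2t}\,\mathcal K[x^{-d}\,\mathrm{ch}X].$$

Put $P_a=(1+yq^a)(1+y^{-1}q^a)$ and $\Theta=\prod_{r\ge1}P_{r-1/2}$. Free generation gives

$$\mathrm{ch}\,\mathcal S=\frac{\Theta}{\varphi^3}\cdot\frac{(1-q)^2(1-q^2)(1-q^3)}{P_{1/2}P_{3/2}} .\tag{4.3}$$

We also need an identity familiar from the $N=2$ algebra [18]:

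$$\mathcal K[x^r\Gamma]=\frac{\Theta}{\varphi\,(1+yq^{r+1/2})}.\tag{4.4}$$

To prove it, write $\Gamma=\sum g_mx^m$. The relation $\Gamma(qx)=-qx\Gamma(x)$ and the residue at $x=1$ give $g_m+q^{1-m}g_{m-1}=\varphi^{-2}$. Multiplying by $y^{m+r}q^{(m+r)^2/2}$ and summing with the Jacobi triple product gives (4.4).

For generic parameters, $K_dR(p,d)$ has character proportional to $\Theta/\varphi^3$, the full PBW character. It therefore equals $M_{\mathcal S}(p,s):=M(T_{\mathcal S}(p,s))$, and this module is irreducible.

## 5 Fusion of the two basic families

### 5.1 The fields with $b_1=1$

By (3.4) and the Weyl character formula, $X_{\lambda,0}$ and $X_{V_\lambda}$ have the same character. An irreducible highest weight module is fixed by its highest charge and weight. So the first is a subquotient of the second, and they are isomorphic.

A generic $T(p,\xi)$ is the Miura image of a $\mathfrak g_0$-module with no highest or lowest weight. The tensor product of that module with a finite-dimensional weight module is semisimple, with one summand for each weight. Different weights give different values of $L_0$, so the filtration of Lemma 2 splits. Lemma 1 now gives

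$$X_{\lambda,0}\boxtimes R(p,\xi)=\bigoplus_{\nu\in V_\lambda}R(p+\nu,\ \xi+\Lambda).\tag{5.1}$$

### 5.2 The first field with $b_1>1$

The module $X_{0,1}$ is case (ii) of the vector representation in [1]. We first remove the doubtful fifth channel found there.

**Lemma 3.** *Let $(p,\xi)$ be generic, and suppose $\mathcal I(X_{0,1},R(p,\xi);R(p'',\xi))\ne0$ with $R(p'',\xi)$ irreducible. Then $\kappa=h(p'')-h(p)-t/2$ is one of $\pm p_1,\pm p_2$.*

*Proof.* Let $\psi$ be the top state, of weight $3k/2$. By (3.5) there is one relation at level two and charge one. Applying $U_1$ and $L_1$ fixes it, and conjugation gives a second:

$$\chi^\pm=\big(tL^\pm_{-2}\mp U_{-1}L^\pm_{-1}-L_{-1}L^\pm_{-1}\big)\psi=0 .$$

These agree with [1].

Let $[v]$ be the component of $\mathcal Y(v,1)$ between top levels. The Ward identities give

$$
\begin{gathered}
{[U_{-1}v]}=[v]U_0,\qquad [L_{-1}v]=(\kappa+t/2-\mathrm{wt}\,v)[v],\\
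[(L^\pm_{-2}+L^\pm_{-1})v]=[v]L_0^\pm,\qquad [(L^\pm_{-1}+L^\pm_0)v]=L_0^\pm[v]-[v]L_0^\pm .
\end{gathered}
$$

Since all generators have weight at most two, $[\psi]$ determines $\mathcal Y$. Write $[\psi]|m\rangle=c_m|m\rangle$ and $s=m+\frac12$. Then $[\chi^\pm]=0$ become

$$(\kappa+s)c_m=(\kappa+t+s)c_{m+1},\qquad(\kappa-s)\Phi_{p''}(s)\,c_{m+1}=(\kappa+t-s)\Phi_p(s)\,c_m .\tag{5.2}$$

If $c_m\ne0$ and $c_{m+1}=0$, then $s=t/2$, which is not generic. So $c_m\ne0$ for all large $m$, and we obtain the polynomial identity

$$(s^2-\kappa^2)\,\Phi_{p''}(s)=(s^2-(\kappa+t)^2)\,\Phi_p(s).$$

Either $\kappa=\pm p_i$, or else $\kappa=-t/2$ and $\Phi_{p''}=\Phi_p$. The latter is the fifth channel.

To exclude it, note that $L_0^-\chi^+$ equals $-2L^-_{-1}L^+_{-1}\psi$ plus descendants of $\psi$ under $U$ and $L$. Each such descendant acts as $c_m$ times a polynomial in $m$. The same must therefore be true of the double commutator $[L_0^-,[L_0^+,[\psi]]]$. By (5.2), this acts as

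$$-\frac t2\left(\frac{\Phi_p(s)}{s+t/2}-\frac{\Phi_p(s-1)}{s-1-t/2}\right)c_m .$$

The bracket has a pole at $s=-t/2$, since $\Phi_p(t/2)\ne0$. This is a contradiction. ∎

### 5.3 The fields with $a_1=a_2=1$

Let $E_n$ be the $n$-th supersymmetric power of the defining representation of $osp(2|4)$, with $\mathbb C^4$ taken even. Under $sp(4)\oplus so(2)$,

$$E_n=S^n_{\,0}\oplus S^{n-1}_{+1}\oplus S^{n-1}_{-1}\oplus S^{n-2}_{\,0}.\tag{5.3}$$

The invariant form contracts these tensors to zero. The Casimir is therefore the scalar $\frac32n+\frac12n(n-1)=\frac12n(n+2)$, and the Sugawara weight is $\frac12n(n+2)t$. Let $Y_n=X_{E_n}$ be the reduced Weyl module of $\mathcal S$.

**Lemma 4.** $K_0(X_{0,n})\cong Y_n$.

*Proof.* The polynomial in (3.5) is

$$(1-Q)\big[(1+Q+Q^2)(1-x^{-1})-Q(x-x^{-2})\big].$$

Apply (4.4), using $(1+yq^a)^{-1}-(1+yq^{-a})^{-1}=(1-q^{2a})/P_a$, and divide by (4.3). This gives

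$$
\begin{aligned}
\frac{\mathrm{ch}\,K_0(X_{0,n})}{q^{h_n}\,\mathrm{ch}\,\mathcal S}&=\frac{(1-Q)\big[(1+Q+Q^2)P_{3/2}-Q(1+q+q^2)P_{1/2}\big]}{(1-q)(1-q^2)(1-q^3)}\\
&=\binom{n+3}3_q+q^{3/2}(y+y^{-1})\binom{n+2}3_q+q^3\binom{n+1}3_q .
\end{aligned}
$$

The principal character of $S^r$ is $q^{-3r/2}\binom{r+3}3_q$. So by (5.3) and section 2.2, $Y_n$ has the same character. Hence $K_0^{-1}(Y_n)$ has the character of $X_{0,n}$, and is isomorphic to it as in section 5.1. ∎

Write a weight of $E_n$ as $(\mu_0;\mu)$, where $\mu_0$ is the $so(2)$ charge.

**Proposition 5.** *For generic $(p,s)$,*

$$Y_n\boxtimes M_{\mathcal S}(p,s)=\bigoplus_{(\mu_0;\mu)\in E_n}M_{\mathcal S}(p+t\mu,\ s+t\mu_0).\tag{5.4}$$

*For all $(p,s)$, the commuting operators $J_0,H,G_0^\pm G_0^\mp$ have the same joint eigenvalues on $A(Y_n)\otimes_AT_{\mathcal S}(p,s)$ as on $\bigoplus T_{\mathcal S}(p+t\mu,s+t\mu_0)$.*

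*Proof.* We first match the Miura parameters of $\mathcal S$ with $(p,s)$. Let $T_\gamma$ be the two-dimensional $\mathfrak g_0$-module generated by a vector of lowest $J_0$ and weight $\gamma=(\gamma_0;\gamma_1,\gamma_2)$. On this vector, $J_0$, $H$ and $G_0^-G_0^+$ act by polynomials in $\gamma$.

Their leading terms are basic invariants of $so(2)\oplus sp(4)$, because the classical reduction of the even subalgebra is the principal one. So the three polynomials are algebraically independent. The first two leading terms are $\gamma_0$ and $\frac t2(\gamma_1^2+\gamma_2^2-\gamma_0^2)$.

Shift the origin of $\gamma$ so that $J_0$ is given by (4.2) with $s=t\gamma_0$, and so that $H$ has no terms linear in $\gamma_1,\gamma_2$. Away from countably many hypersurfaces, $T_\gamma\cong T_{\mathcal S}(p,s)$ for some generic $(p,s)$, and likewise for all translates of $\gamma$ by weights.

Apply Lemma 2 to $E_1$. The six resulting factors have distinct values of $H$, so they are direct summands. By (A), (4.1) and Lemma 4, the four with $\mu_0=0$ give intertwiners as in Lemma 3, with $\kappa=\pm t\gamma_1,\pm t\gamma_2$. Hence $p=t(\gamma_1,\gamma_2)$ up to $\mathsf W$. With this substitution the equations (4.2) are polynomial identities in $\gamma$, so they hold for every $\gamma$.

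Now let $n$ be arbitrary and $(p,s)$ generic. Each $(E_n)_i\otimes T_\gamma$ is a direct sum of modules $T_{\gamma+(\mu_0;\mu)}$, since typical $gl(1|1)$-modules are projective among weight modules. Different weights give values of $H$ which differ by non-integers. Lemmas 2 and 1 then give (5.4).

Finally, treat $p,s$ as indeterminates. By Lemma 2, $A(Y_n)\otimes_AT_{\mathcal S}(p,s)$ has $2\dim E_n$ generators over $\mathbb C[p,s]$. Its generic fibre has that dimension, so it is free. The characteristic polynomial of any linear combination of the four operators is thus polynomial in $(p,s)$, and is fixed by its generic value. ∎

By (4.1), with $d=s-\frac32$,

$$M_{\mathcal S}(p+t\mu,\ s-\ell t)=K_d\big(\sigma^\ell R(p+t\mu,\ d-\ell k)\big).\tag{5.5}$$

Thus the $so(2)$ charge measures spectral flow. Equations (5.3)–(5.5) prove the theorem for $\lambda=0$.

## 6 Fusion of general degenerate representations

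We shall obtain $X_{\lambda,n}$ by fusing the two basic families. For this both must be cofinite over the same algebra.

**Lemma 6.** *If $X$ is an irreducible cofinite $\bar W$-module, then $Y=K_d(X)$ is a cofinite $\mathcal S$-module.*

*Proof.* Modulo $C_1(Y)$, a PBW monomial can involve only finitely many odd modes, each at most once. So $Y/C_1(Y)$ has finitely many charges, and it suffices to treat one of them.

Fix this charge, and let $m$ and $r=m-d$ be the corresponding values of $U_0$ and $j_0$. Modulo current descendants, the charge sector of $Y$ is the same space $\Omega$ as the charge $m$ sector of $X$. The image of $C_1(Y)$ in $\Omega$ contains two kinds of vector.

1. It contains $a_{(-1)}v$ for every neutral $a\in\bar W$ of positive weight. Indeed the neutral subalgebra is the tensor product of the $U$ current algebra and its commutant, and the commutant lies in $\mathcal S$.
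2. It contains $L^\pm_{-i}v$ for all $i$ above a bound depending only on $r$. For $v$ primary under $U$, this follows from
$$G^\pm(w)\big(v\otimes|r\mp1\rangle\big)\equiv w^{\pm r-1}L^\pm(w)v\otimes|r\rangle$$
modulo current descendants. For other $v$, commuting the modes of $U$ to the left only increases $i$.

Filter $X$ by the total weight of the generators applied to a finite complement of $C_1(X)$. The associated graded space is finitely generated over the polynomial ring in the $\partial^iU,\partial^iL,\partial^iL^\pm$. The vectors above kill every $\partial^iU$ and $\partial^iL$, every product $\partial^iL^+\partial^{i'}L^-$, and all but finitely many $\partial^iL^\pm$. What remains is finite-dimensional at fixed charge. ∎

The next statement is the counterpart of a result for principal W-algebras in [4,5]. As in [5], cofiniteness is what forces irreducibility.

**Proposition 7.** *If $N\ne0$ is the target of a surjective intertwiner from $X_{\lambda,0}\times X_{0,n}$, then $N\cong X_{\lambda,n}$.*

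*Proof.* The top level of $X_{0,n}$ is the one-dimensional $\mathfrak g_0$-module of weight $-nt\epsilon$. By Lemmas 1 and 2, every composition factor of $\bar N$ has the form

$$T(p''),\qquad p''=\nu+\rho-(n+1)t\epsilon ,$$

where $\nu$ is the highest weight of a $\mathfrak g_0$-constituent of $V_\lambda$. The factor with $\nu=\lambda$ occurs at most once. Different $\nu$ give different central characters, so any factor which occurs is a quotient of $\bar N$. We show that only $\nu=\lambda$ is possible.

Choose $m\in\{0,\frac12\}$ congruent to $\Lambda$ modulo $\mathbb Z$, and put $d=m-1$ and $s=m+\frac12$. The charge $m$ occurs both in $T(p'')$ and in the top level of $X_{\lambda,0}$. Hence the top level of $K_d(X_{\lambda,0})$ is a quotient of $T_{\mathcal S}(p,s)$, where $p=\lambda+\rho-t\epsilon$.

Let $\phi$ be the functional on $N$ which takes the coefficient of $|m\rangle\in T(p'')$. Then $\phi\otimes\langle1|$ kills the descendants under $D$, so it is non-zero on $K_d(N)$. It also kills the image of every $H$-raising mode, because each term of such a mode raises either $L_0$ or $L_0^F-\frac32j_0$. It is a joint eigenvector with the eigenvalues (4.2) for $(p'',s)$.

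Apply Lemma 1 to $Y_n\times K_d(X_{\lambda,0})\to K_d(N)$. By Proposition 5, these eigenvalues occur in some $T_{\mathcal S}(p',s')$ with $p'\in p+t\mathbb Z^2$. There are two cases.

- If they occur on $v$, then $s'=s$, $p''^2=p'^2$ and $\Phi_{p''}(s)=\Phi_{p'}(s)$. So $p''\in\mathsf Wp'$.
- If they occur on $G_0^+v$, then $s'=s-t$, $\Phi_{p''}(s)=\Phi_{p'}(s')=0$ and $p''^2-s^2=p'^2-s'^2$. So up to $\mathsf W$ we have $p''=(s,c)$ and $p'=(s-t,c)$ for some $c$.

In both cases $p''\in\mathsf W(\lambda+\rho)+t\mathbb Z^2$. Since $t$ is irrational, $\nu+\rho\in\mathsf W(\lambda+\rho)$. For a weight of $V_\lambda$ this forces $\nu=\lambda$.

It follows that $N$ is a quotient of $M(T(p''))$, which has length two. It remains to exclude $N=M(T(p''))$.

By Lemmas 4 and 6 and (B), $K_d(N)$ is cofinite. So at $y=1$ the ratio $\mathrm{ch}\,K_d(N)/\mathrm{ch}\,\mathcal S$ stays bounded as $q\to1$. If $N=M(T(p''))$, then (3.3) and (4.4) make $\mathrm{ch}\,K_d(N)$ a power of $q$ times

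$$\frac\Theta{\varphi^3}\left(\frac1{1+q^{\Lambda-d+1/2}}-\frac1{1+q^{-\Lambda-d-1/2}}\right).$$

The bracket has a simple zero at $q=1$, while the corresponding factor in (4.3) has a zero of order four. The ratio is then unbounded, a contradiction. ∎

**Proof of the theorem.** Applying Proposition 7 to the direct sum of two intertwiners shows that they are proportional. So $Z=X_{\lambda,0}\boxtimes X_{0,n}$ exists, and is either $X_{\lambda,n}$ or zero. By Lemma 1(i), every target of a surjective intertwiner from $K_\Lambda(X_{\lambda,0})\times Y_n$ is a sum of Fock spaces for $J$. Hence (4.1) gives $K_\Lambda(X_{\lambda,0})\boxtimes Y_n=K_\Lambda(Z)$.

Let $N$ be as in the theorem. We may assume its charges lie in $\xi+\Lambda+\mathbb Z$, since otherwise both sides vanish. Then $K_{\Lambda+\xi}(N)$ is ordinary. Apply Lemma 8 of the appendix over $\mathcal S$, with

$$X_1=K_\Lambda(X_{\lambda,0}),\qquad X_2=Y_n,\qquad X_3=K_\xi R(p,\xi).$$

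Using (5.4) and (5.5), and returning to $\bar W$ by (4.1), we find

$$\mathcal I\big(Z,R(p,\xi);N\big)\cong\bigoplus_{(-\ell;\mu)\in E_n}\mathcal I\big(X_{\lambda,0},\,R(p+t\mu,\xi-\ell k);\ \sigma^{-\ell}N\big).$$

By (5.1) and (5.3), the dimension of the right side is the multiplicity of $N$ in (1.1). This is non-zero for some $N$. So $Z=X_{\lambda,n}$, and the theorem follows. ∎

## 7 Conclusions

Every weight of $S^{n-2}$ is also a weight of $S^n$. The unflowed channels in (1.1) are therefore exactly those conjectured in [1] for $b_2=0$, and all of them occur. Counted with multiplicity, the numbers of unflowed and flowed channels are

$$\tfrac13b_1(b_1^2+2)\dim V_\lambda\qquad\text{and}\qquad\tfrac13b_1(b_1^2-1)\dim V_\lambda .$$

For the field which gave four, five or eight channels in [1], there are four unflowed channels and two flowed ones. For $b_1=3$ and $\lambda=0$ there are eleven unflowed channels, where $C_2$ alone would give ten. The number $b_1^3$, obtained in [1] from characters, is what results if each flowed channel is counted twice. The role played by the Langlands dual algebra in a principal reduction is thus played here by $osp(2|4)$. We have also shown that $X_{\lambda,0}\boxtimes X_{0,n}=X_{\lambda,n}$.

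We have not treated $b_2>0$, rational $k$, or non-generic $R(p,\xi)$. For $b_2>0$ we expect the other atypical representations of $osp(2|4)$ to replace $E_n$. Our argument would then need the submodule structure of Verma modules with infinite-dimensional top level, which section 3.1 does not provide.

## Appendix

We prove the associativity statement used in section 6. The method is Huang's [19], but here only two of the four modules are cofinite.

**Lemma 8.** *Let $X_1,X_2$ be cofinite and $X_3,N$ ordinary. If $X_1\boxtimes X_2$ and $X_2\boxtimes X_3$ exist, then*

$$\mathcal I(X_1\boxtimes X_2,X_3;N)\cong\mathcal I(X_2\boxtimes X_3,X_1;N).$$

*Proof.* A *block* assigns a multivalued holomorphic function $B(\theta;v_1,v_2,v_3)$ of distinct points $z_1,z_2,z_3$ to each $\theta$ in the graded dual of $N$ and each $v_i\in X_i$. It is multilinear, $\partial_i$ acts as $L_{-1}$ on $v_i$, and the Ward identities hold for all rational $g$ with poles at the $z_i$ and $\infty$. We identify both spaces in the lemma with the space of blocks.

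*Differential equations.* By translation and scaling, set $(z_1,z_2,z_3)=(1,z,0)$. Fix upper bounds on the weights of $\theta$ and $v_3$. If $v_i=a_{(-1)}v'$, with $i=1$ or $2$ and $\mathrm{wt}\,a=h$, use

$$g=\frac{(w/z_i)^{h-1}}{w-z_i}.$$

This lowers $\mathrm{wt}\,v_1+\mathrm{wt}\,v_2$ and respects both bounds. By cofiniteness we reach finitely many functions. They obey a first order linear system in $z$, singular only at $0,1,\infty$.

Near $z=1$, multiply each function by $(1-z)^{\mathrm{wt}\,v_1+\mathrm{wt}\,v_2}$. A mode $a_{(r)}$ on $v_1$ or $v_2$ lowers the total weight by $r+1$, and its coefficient has a pole of order at most $r+1$. So all rescaled coefficients are regular. Terms acting on $\theta$ or $v_3$ acquire a factor $(1-z)^h$.

Near $z=0$, multiply instead by $z^{\mathrm{wt}\,v_2+\mathrm{wt}\,v_3}$. For $i=1$, the mode $a_{(r)}$ on $v_2$ or $v_3$ has coefficient $O(z^{h-1-r})$. For $i=2$ its coefficient is $O(z^{-r-1})$, while terms acting on $\theta$ or $v_1$ are $O(z^{1-h})$. Again all rescaled coefficients are regular, and these last terms acquire a factor $z$.

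Both singularities are therefore regular. Moreover, the residue at $z_i=z_j$ acts only on the two colliding vectors. For fixed $v_i,v_j$, the exponents thus lie in finitely many sets $s+\mathbb Z_{\ge0}$ and the powers of logarithms are bounded, uniformly in the other two vectors.

*Factorisation.* Let $(i,j,l)$ be $(1,2,3)$ or $(2,3,1)$. Put $z_l=0$, $z_j=\zeta$ and $z_i=\zeta+u$. Let $\mathcal Y_0$ be the universal intertwiner into $X_i\boxtimes X_j$. For $\mathcal Y\in\mathcal I(X_i\boxtimes X_j,X_l;N)$, the series

$$\big\langle\theta,\ \mathcal Y\big(\mathcal Y_0(v_i,u)v_j,\zeta\big)v_l\big\rangle$$

satisfies the defining identities formally. By regularity it converges and continues to a block. This map is injective because $\mathcal Y_0$ is surjective.

Conversely, expand a block in $u$. By the uniform bounds, each coefficient is a field $\Psi(\zeta)$ from $X_l$ to $N$. For $K$ large, the Ward identities give

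$$(w-\zeta-u)^K(w-\zeta)^K\,[a(w),B]=0 .$$

Induction upwards on the exponent of $u$ shows that every $\Psi$ is local with respect to $a(w)$. By [20], such fields form a weak $V$-module under

$$a_{(r)}\Psi=\mathrm{Res}_w\big[(w-\zeta)^ra(w)\Psi(\zeta)-(-\zeta+w)^r\Psi(\zeta)a(w)\big].$$

Module maps into the fields obeying $[L_{-1},\Psi]=\partial_\zeta\Psi$ are intertwiners [20], and our fields obey this by translation invariance.

The Ward identities with $g=(w-z_i)^r(w-z_j)^{r'}$, expanded in $u$, say that $v_i\otimes v_j\mapsto B$ is an intertwiner into this module. It therefore factors through $X_i\boxtimes X_j$. This gives an element of $\mathcal I(X_i\boxtimes X_j,X_l;N)$ whose block is $B$. ∎

## References

1. P. Bowcock, *Representation theory of a W-algebra from generalised DS reduction*, Durham preprint DTP 94-5 (1994).
2. J. Fasquel, arXiv:2009.09513.
3. J. Fasquel and S. Nakatsuka, *Orthosymplectic Feigin-Semikhatov duality*, arXiv:2307.14574.
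4. T. Creutzig, G. Dhillon and S. Nakatsuka, arXiv:2603.04667.
5. T. Arakawa and Hao Li, *The Aganagic-Frenkel-Okounkov conjecture at irrational levels*, arXiv:2612.23968.
6. T. Creutzig, N. Genra and S. Nakatsuka, *Duality of subregular W-algebras and principal W-superalgebras*, Adv. Math. 383 (2021) 107685.
7. T. Creutzig, arXiv:2311.10240.
8. M. R. Gaberdiel, Nucl. Phys. B618 (2001) 407.
9. T. Creutzig and S. Lentner, arXiv:2609.12895.
10. I. Frenkel and Y. Zhu, Duke Math. J. 66 (1992) 123.
11. Haisheng Li, *Determining fusion rules by A(V)-modules and bimodules*, J. Algebra 212 (1999) 515.
12. W. Nahm, Int. J. Mod. Phys. B8 (1994) 3693; M. Miyamoto, *$C_1$-cofiniteness and fusion products for vertex operator algebras*, in Conformal Field Theories and Tensor Categories (Springer, 2014).
13. V. Kac and M. Wakimoto, Adv. Math. 185 (2004) 400, math-ph/0304011.
14. T. Arakawa, Ann. of Math. 182 (2015) 565; S. Goodwin, Represent. Theory 15 (2011) 307.
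15. T. Arakawa, *Representation theory of W-algebras, II*, Adv. Stud. Pure Math. 61 (2011) 51.
16. P. Fiebig, Transform. Groups 11 (2006) 29.
17. T. Creutzig, N. Genra, S. Nakatsuka and R. Sato, Commun. Math. Phys. 393 (2022) 1.
18. B. Feigin, A. Semikhatov, V. Sirota and I. Tipunin, *Resolutions and characters of irreducible representations of the N=2 superconformal algebra*, Nucl. Phys. B536, 617.
19. Y.-Z. Huang, Commun. Contemp. Math. 7 (2005) 375.
20. Haisheng Li, q-alg/9706012, Theorems 4.6 and 4.7; for logarithms, Y.-Z. Huang, J. Lepowsky, H. Li and L. Zhang, math/0409364, Remark 4.9.
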